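\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Regularity of the Bergman Projection without Closed Range]{Sobolev Regularity of All Orders for the Bergman Projection in Hermitian Manifolds without Closed Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
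\subjclass[2020]{32A25, 32W05, 32U10, 32T35}
\keywords{Bergman projection, Hermitian manifolds, Diederich-Forn{\ae}ss index, semipositive line bundles}

\begin{abstract}
We prove that the Bergman projection is continuous in every $L^2$ Sobolev space of nonnegative order on a relatively compact domain with a smooth plurisubharmonic defining function in an arbitrary Hermitian manifold, provided that the curvature dominates the torsion. Nothing is required to be strictly positive, and $\dbar$ need not have closed range. More generally, Harrington's curvature version of the Diederich-Forn{\ae}ss inequality gives estimates of any prescribed order if it holds, with exponent close to one, for the level sets on both sides of the boundary. Examples show that the curvature hypothesis cannot be dropped, and that the one-sided inequality does not give uniform estimates.
\end{abstract}
\maketitle

\section{Introduction}

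Let $M$ be a Hermitian manifold, let $L\rightarrow M$ be a holomorphic line bundle with a Hermitian metric, and let $\Omega\subset M$ be a relatively compact domain with smooth boundary. All metrics in this paper are smooth. We write $A^2(\Omega)$ for the space of square-integrable holomorphic sections of $L$ over $\Omega$, and $P$ for the orthogonal projection onto it. Changing the two metrics multiplies the integrand of the inner product by $e^{-\psi}$ for some real $\psi\in C^\infty(M)$, and we denote the resulting projection by $P_\psi$. We study the question that Harrington sets as the long term goal of \cite{Har24}:

\begin{question}
\label{q:main}
Which conditions on $\Omega$, $M$, and $L$ guarantee that the Bergman projection is continuous in the Sobolev space $W^s(\Omega,L)$ for every $s\geq 0$?
\end{question}

In $\mathbb{C}^n$, pseudoconvexity is not enough \cite{Bar92}. The two classical sufficient conditions are Catlin's Property (P) \cite{Cat84} and the existence of a defining function that is plurisubharmonic on the boundary, due to Boas and Straube \cite{BoSt91} (see also \cite{HeMc06}). They were unified in \cite{Str08} and \cite{Har11}. Kohn \cite{Koh99} made the second one quantitative by means of the Diederich-Forn{\ae}ss exponent, and this was pursued in \cite{PiZa14} and \cite{LiSt22}. Khanh and Raich \cite{KhRa24} have carried Straube's theorem over to manifolds under a hypothesis which, for $(0,1)$-forms, asks for a strictly plurisubharmonic function near the boundary, as in \cite{Koh73}. All of these arguments need an $L^2$ estimate for $\dbar$ to dispose of the lower order terms produced by commutators. The methods of Barrett \cite{Bar82,Bar86} do not, but they require symmetries or holomorphic vector fields transverse to the boundary.

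In a general manifold neither tool is available. Even for a domain with a plurisubharmonic defining function in a flat K\"ahler manifold, $\dbar$ may fail to have closed range (see Section \ref{sec:flat}). Harrington \cite{Har24} observed that the method of Berndtsson and Charpentier \cite{BeCh00} survives this failure, but that method is confined to $s<\frac12$.

To describe his theorem and ours, let $\Theta=\Theta_M+\Theta_L$ be the sum of the Chern curvatures of $K_M^{-1}$ and $L$, and let $T_\nabla$ be the torsion of the Chern connection of $M$. We regard these curvatures as Hermitian forms on $T^{1,0}(M)$, with the convention $\ddbar f(Z,\bar Z)=\sum f_{j\bar k}Z^j\bar Z^k$. For an orthonormal frame $\{W_j\}$, set
\[
  \T(Z,\bar Z)=\sum_{j<k}\abs{\left<T_\nabla(W_j,W_k),Z\right>}^2,\qquad \Psi=\Theta-\T.
\]
The form $\T(Z,\bar Z)$ is written $|\tau_\nabla Z^\flat|^2$ in \cite{Har24}. If $M$ is K\"ahler, then $\Psi\geq 0$ simply says that $L\otimes K_M^{-1}$ is semipositive. Theorem 1.4 of \cite{Har24} states that $P$ is continuous in $W^s(\Omega,L)$ for $0\leq s<\frac b2$ if a defining function $\rho$ satisfies
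\begin{equation}
\label{eq:DF}
  (-\rho)^\eta\Psi-\ddbar(-\rho)^\eta\geq 0\quad\text{on }\{\rho<0\}
\end{equation}
for $\eta=a$ and $\eta=b$, where $0\leq a<b\leq 1$. Harrington asks whether \eqref{eq:DF} can take the place of the Diederich-Forn{\ae}ss index in proving estimates of higher order on smooth domains.

Our first result answers Question \ref{q:main} under the natural analogues of the two classical conditions.

\begin{thm}
\label{thm:psh}
Let $\Omega$ be a relatively compact domain with smooth boundary in a Hermitian manifold $M$, and suppose that $\Psi\geq 0$ on a neighborhood of $\overline\Omega$. Assume that $\Omega$ has a smooth defining function $\rho$ such that, on a neighborhood of $\partial\Omega$, either
\begin{enumerate}
  \item $\rho$ is plurisubharmonic, or
  \item $\rho=r\circ\pi$, where $\pi$ is a holomorphic map into some $\mathbb{C}^m$ and $r$ is a smooth defining function for a bounded pseudoconvex domain in $\mathbb{C}^m$ with Property (P).
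\end{enumerate}
Then $P_\psi$ is continuous in $W^s(\Omega,L)$ for every $s\geq 0$ and every $\psi\in C^\infty(M)$. In particular, $P_\psi$ preserves $C^\infty(\overline\Omega,L)$.
\end{thm}

The hypothesis is needed for only one choice of metrics, while the conclusion holds for all of them. When $M$ is K\"ahler and $L=K_M$, we have $\Psi=0$. Hence the intrinsic Bergman projection on forms of top holomorphic degree is regular on every noncritical sublevel set of a smooth plurisubharmonic exhaustion of any weakly $1$-complete K\"ahler manifold. This includes projective resolutions of singular Stein spaces, with the exceptional set allowed to meet the boundary, and proper K\"ahler families with singular fibers over a Stein base. The Hopf manifolds of \cite[Section 8.1]{Har24} are non-K\"ahler examples with $\Psi\geq 0$ for trivial $L$.

Our second result concerns Harrington's question about \eqref{eq:DF}. We write $\Omega_c=\{\rho<c\}$, and we always assume that $\Omega_c$ is relatively compact for small $c$, as we may after shrinking $M$.

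\begin{thm}
\label{thm:DF}
For every $s\geq 0$ there is a number $b(s)<1$, depending only on $s$, with the following property. Let $\rho$ be a smooth defining function for a relatively compact domain $\Omega$ in a Hermitian manifold, and let $b(s)\leq b\leq 1$. Suppose that $\rho-c$ satisfies \eqref{eq:DF} for $\eta=0$ and $\eta=b$ whenever $|c|$ is sufficiently small. Then $P$ is continuous in $W^s(\Omega,L)$.
\end{thm}

If $\Psi=0$, this hypothesis already produces a plurisubharmonic defining function. In general it allows the curvature to compensate for the Hessian of $\rho$ in the directions where $\Psi$ is positive. Both theorems follow from a criterion that involves only uniform approximation at small scales.

\begin{defn}
\label{defn:admissible}
Suppose that $\Psi\geq0$ on $M$, and let $0<\epsilon\leq 1$. A smooth defining function $\rho$ for $\Omega$ is \emph{$\epsilon$-admissible} if for every sufficiently small $t>0$ there exist a relatively compact pseudoconvex open set $U_t\supset\Omega_t$ with smooth boundary and a real function $u_t\in C^\infty(\overline{U_t}\setminus\Omega_{-t})$ such that
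\[
  \epsilon\Psi+\ddbar u_t\geq 0\ \text{ on }U_t\setminus\Omega_{-t},\qquad
  \abs{u_t-\rho/t}\leq\epsilon\ \text{ on }\{|\rho|\leq t\}.
\]
\end{defn}

\begin{thm}
\label{thm:general}
For all $s,A\geq 0$ there is a number $\epsilon(s,A)>0$, depending only on $s$ and $A$, with the following property. If $\Psi\geq 0$ on $M$ and $\Omega$ has an $\epsilon$-admissible defining function with $\epsilon\leq\epsilon(s,A)$, then $P_\psi$ is continuous in $W^s(\Omega,L)$ for every $\psi\in C^\infty(M)$ with $|\psi|\leq A$.
\end{thm}

To obtain all values of $s$ from Theorem \ref{thm:general}, one may use a different defining function for each $\epsilon$, with no uniformity among them.

The curvature hypothesis cannot be omitted from Theorem \ref{thm:psh}, even for $s=1$ (Proposition \ref{prop:curvature}). Our hypotheses also differ from \eqref{eq:DF} in that they involve both sides of the boundary, and there is a reason for this. The bound that we obtain in Theorem \ref{thm:DF} is controlled by the range of $c$ and by finitely many derivatives of the data. Proposition \ref{prop:one_sided} shows that no such bound follows from \eqref{eq:DF} on $\Omega$ alone, even if \eqref{eq:DF} holds for all $0\leq\eta\leq 1$. We do not know whether regularity can actually fail on a single domain satisfying this one-sided condition.

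The proof does not use the $\dbar$-Neumann operator. We show that, at each small scale, a holomorphic section can be approximated by one that extends across the boundary, and that its normal derivatives can be approximated by holomorphic sections. Both approximations require solving $\dbar$ only for special data, for which no closed range is needed. The first is a quantitative form of H\"ormander's approach to Runge approximation \cite{Hor65}. The second rests on the fact that data in divergence form can be handled without strict positivity, an idea that underlies Berndtsson's curvature formulas for direct images \cite{Ber11}. We then pass to Sobolev estimates using Bell's integration by parts \cite{Bel81} and duality, in the spirit of \cite{BeBo84}.

Section \ref{sec:basic} contains the $L^2$ estimate for our special data, and Section \ref{sec:approximation} contains the two approximation results. In Section \ref{sec:Bergman} we prove Theorem \ref{thm:general}, from which we deduce Theorems \ref{thm:psh} and \ref{thm:DF} in Section \ref{sec:proofs}. The examples are in Section \ref{sec:examples}.

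\section{The Basic Estimate}
\label{sec:basic}

Let $U\subset M$ be a relatively compact pseudoconvex open set with smooth boundary, and let $\varphi\in C^\infty(\overline U)$ be real. In this section all norms and inner products are taken over $U$ with the weight $e^{-\varphi}$.

In holomorphic coordinates and a holomorphic frame for $L$, the inner product of sections is integration against $e^{-\Phi}$ times Lebesgue measure, where $\ddbar\Phi=\Theta+\ddbar\varphi$. Put $\delta_j=e^{\Phi}\partial_je^{-\Phi}$. For an $L$-valued $(1,0)$ vector field $X=\sum X^j\partial_j$, the section $\Div_\varphi X=\sum\delta_jX^j$ and the tensor $\dbar X=(\partial_{\bar k}X^j)$ are globally defined. The metric identifies each $L$-valued $(0,1)$-form $v$ with such a field, which we denote by $V$. For $v\in\dom\dbar^*_\varphi$ we have $\dbar^*_\varphi v=-\Div_\varphi V$.

\begin{lem}
\label{lem:energy}
If $v\in\ker\dbar\cap\dom\dbar^*_\varphi$, then $\dbar V\in L^2$, $\T(V,\bar V)\leq 2|\dbar V|^2$ almost everywhere, and
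\[
  \int_U\left(|\dbar V|^2+(\Psi+\ddbar\varphi)(V,\bar V)\right)e^{-\varphi}\leq\norm{\dbar^*_\varphi v}^2.
\]
\end{lem}

\begin{proof}
In an orthonormal frame, define matrices
\[
  Q_{jk}=(\nabla_{\bar W_j}v)(\bar W_k),\qquad B_{jk}=v(T_\nabla(\bar W_j,\bar W_k)).
\]
Then $|Q|=|\dbar V|$ and $\frac12|B|^2=\T(V,\bar V)$, and the components of $\dbar v$ are $Q_{jk}-Q_{kj}+B_{jk}$. We use the Hermitian Morrey-Kohn-H\"ormander identity in the form given in \cite[Proposition 4.1]{Har24} with trivial twist factor, computed in local frames for $L$ (compare \cite{Gri66,Dem86}). After discarding the nonnegative boundary term, it states that
\[
  \int_U\left(|Q+B|^2+(\Psi+\ddbar\varphi)(V,\bar V)\right)e^{-\varphi}\leq\norm{\dbar v}^2+\norm{\dbar^*_\varphi v}^2
\]
for $v\in\dom\dbar^*_\varphi$ smooth on $\overline U$. Such forms are dense in the graph norm \cite[Lemma 4.3.2]{ChSh01}, so the inequality holds on $\dom\dbar\cap\dom\dbar^*_\varphi$. If $\dbar v=0$, then $Q+B$ is the transpose of $Q$. Hence $|Q+B|=|Q|$ and $|B|\leq 2|Q|$.
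\end{proof}

Lemma \ref{lem:energy} gives no control of $\norm{v}$. The next proposition identifies data for which such control is unnecessary.

\begin{prop}
\label{prop:distance}
Suppose that $\Theta+\ddbar\varphi=\Xi+\kappa\,\partial u\wedge\dbar u$, where $u,\kappa\in C^\infty(\overline U)$ are real, $\kappa\geq 0$, and $\Xi\geq\T$. Let $X$ be an $L$-valued $(1,0)$ vector field and $F$ a section of $L$, both smooth and compactly supported in $U$. Assume that
\begin{equation}
\label{eq:data}
  \dbar F-\kappa\,(Xu)\,\dbar u=\sqrt\kappa\,E\,\dbar u
\end{equation}
for some bounded section $E$. Then the orthogonal projection $h$ of $\Div_\varphi X+F$ onto $A^2(U)$ satisfies
\[
  \norm{\Div_\varphi X+F-h}^2\leq 3\int_U\left(|\dbar X|^2+\Xi(X,\bar X)+|E|^2\right)e^{-\varphi}.
\]
\end{prop}

\begin{proof}
Let $v\in\ker\dbar\cap\dom\dbar^*_\varphi$. Since $\Xi\geq\T$, Lemma \ref{lem:energy} gives
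\begin{equation}
\label{eq:energy}
  \int_U\left(|\dbar V|^2+\Xi(V,\bar V)+\kappa|Vu|^2\right)e^{-\varphi}\leq 3\norm{\dbar^*_\varphi v}^2.
\end{equation}
If $X$ is supported in a coordinate patch, then two integrations by parts and the relation $[\delta_k,\partial_{\bar j}]=\Phi_{k\bar j}$ give
\[
  (\Div_\varphi X,\Div_\varphi V)=\int_U\Big((\Theta+\ddbar\varphi)(X,\bar V)+\sum_{j,k}\left<\partial_{\bar j}X^k,\partial_{\bar k}V^j\right>_L\Big)e^{-\varphi}.
\]
Both sides are invariantly defined and linear in $X$, so this holds for every compactly supported $X$. We also have $(F,\dbar^*_\varphi v)=(\dbar F,v)$. Therefore \eqref{eq:data} gives
\begin{multline*}
  (\Div_\varphi X+F,\dbar^*_\varphi v)=\\
  \int_U\Big(\left<E,\sqrt\kappa\,Vu\right>_L-\Xi(X,\bar V)-\sum_{j,k}\left<\partial_{\bar j}X^k,\partial_{\bar k}V^j\right>_L\Big)e^{-\varphi}.
\end{multline*}
The sections $\dbar^*_\varphi v$ with $v\in\ker\dbar\cap\dom\dbar^*_\varphi$ are dense in $A^2(U)^\perp$, because $\dbar^*_\varphi$ vanishes on $(\ker\dbar)^\perp$. The conclusion follows from the Cauchy-Schwarz inequality and \eqref{eq:energy}.
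\end{proof}

\section{Approximation by Holomorphic Sections}
\label{sec:approximation}

In this section and the next, $\Psi\geq 0$, $|\psi|\leq A$, and $\rho$ is an $\epsilon$-admissible defining function. Fix a smooth $(1,0)$ vector field $\xi$ on $M$ with $\xi\rho=1$ and $|\xi||\partial\rho|=1$ near $\partial\Omega$. The field $\bar\xi$ acts on sections of $L$ through $\dbar$. Let $DF=\Div_\psi(\xi\otimes F)$, so that $-D$ is the formal adjoint of $\bar\xi$ for the weight $e^{-\psi}$, and $D-\nabla_\xi$ has order zero. For small $t>0$ we write
\[
  x=\rho/t,\qquad u=u_t,\qquad \D=tD,\qquad \norm{F}_\alpha^2=\int_{\Omega_{\alpha t}}|F|^2e^{-\psi}\quad(|\alpha|\leq 1),
\]
and we denote the corresponding inner product by $(\cdot,\cdot)_\alpha$. Note that $t\xi x=1$ where $|x|\leq 1$.

We must distinguish two kinds of constants. An \emph{absolute} constant depends only on $A$ and on the numerical parameters of the statement in which it occurs. It is independent of $M$, $L$, $\rho$, $\epsilon$, and $t$. The letters $C$ and $c$ denote positive absolute constants. The constants implicit in $O(\cdot)$ and $\lesssim$, and the meaning of ``$t$ is small,'' may depend in addition on $M$, $L$, $\psi$, $\rho$, and $\epsilon$, but never on $t$ or on the sections being estimated.

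If $-1<\alpha<\beta\leq 1$, the Cauchy estimates on balls of radius comparable to $t$ give
\begin{equation}
\label{eq:Cauchy}
  \norm{H}_{W^\ell(\Omega_{\alpha t},L)}\lesssim t^{-\ell}\norm{H}_\beta\quad\text{for }H\in A^2(\Omega_{\beta t}).
\end{equation}
For derivatives in the direction $\xi$ we need a version with absolute constants.

\begin{lem}
\label{lem:Cauchy}
Let $-1<\alpha<\alpha'<\beta\leq 1$, $\ell\geq 1$, and $m\geq 0$. Let $F=\sum_{j=0}^m\D^jH_j$ with $H_j\in A^2(\Omega_{\beta t})$, and set $S=\sum\norm{H_j}_\beta$. Then
\[
  \norm{\D^\ell F}_\alpha\leq\left(\frac{2\ell}{\alpha'-\alpha}\right)^\ell\norm{F}_{\alpha'}+O(\sqrt t)S.
\]
\end{lem}

\begin{proof}
Since $\D F$ has the same form as $F$, it suffices to treat $\ell=1$ and then divide $[\alpha,\alpha']$ into $\ell$ equal parts. We have $\bar\xi D^jH_j=[\bar\xi,D^j]H_j$, and this commutator has order at most $j$. By \eqref{eq:Cauchy},
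\[
  \norm{F}_{\alpha'}+\norm{\bar\xi F}_{\alpha'}+t\norm{F}_{W^1(\Omega_{\alpha't},L)}\lesssim S.
\]
Choose a smooth function $\zeta$ that equals $1$ on $(-\infty,\alpha]$, is supported in $(-\infty,\alpha')$, and satisfies $|\zeta'|\leq 2/(\alpha'-\alpha)$. For $F_1=\zeta(x)F$, integration by parts gives
\[
  \norm{\D F_1}_{\alpha'}^2-\norm{t\bar\xi F_1}_{\alpha'}^2=t^2([D,\bar\xi]F_1,F_1)_{\alpha'}=O(t)S^2,
\]
because $[D,\bar\xi]$ has order at most one. It remains to observe that $t\bar\xi F_1=\zeta'(x)F+t\zeta(x)\bar\xi F$, and that $\D F_1=\D F$ on $\Omega_{\alpha t}$.
\end{proof}

Next we show that the uniform bound on $u-x$ controls the derivatives of $u$ in the direction $\xi$ on average. Set
\[
  q=t^2(\epsilon\Psi+\ddbar u)(\xi,\bar\xi)\geq 0.
\]

\begin{lem}
\label{lem:flat}
If $-1<\alpha<\alpha'<\beta\leq 1$ and $H\in A^2(\Omega_{\beta t})$, then
\[
  \int_{\{\alpha\leq x\leq\alpha'\}}\left(q+|t\xi u-1|^2\right)|H|^2\leq\left(C\epsilon+O(\sqrt t)\right)\norm{H}_\beta^2.
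\]
\end{lem}

\begin{proof}
We may assume that $\psi=0$. Let $\mathcal{L}f=t^2\ddbar f(\xi,\bar\xi)$ and $y=u-x$. On $\{|x|\leq 1\}$ we have $|y|\leq\epsilon$, $t\xi y=t\xi u-1$, and $\mathcal{L}y=q+O(t)$. The function $f=y+y^2/(4\epsilon)$ therefore satisfies $|f|\leq 2\epsilon$ and
\begin{equation}
\label{eq:Lf}
  \mathcal{L}f=\left(1+\frac{y}{2\epsilon}\right)\mathcal{L}y+\frac{|t\xi y|^2}{2\epsilon}\geq\frac12\left(q+|t\xi u-1|^2\right)-O(t).
\end{equation}
Choose $\vartheta\in C^\infty_0((-1,\beta))$ with $0\leq\vartheta\leq 1$ and $\vartheta=1$ on $[\alpha,\alpha']$, and put $G=\vartheta(x)|H|^2$. Since $H$ is holomorphic,
\[
  \mathcal{L}G=\vartheta''|H|^2+2\vartheta'\re\left<t\nabla_\xi H,H\right>_L+\vartheta|t\nabla_\xi H|^2+O(t)|H|^2.
\]
The formal adjoint $\mathcal{L}^*$ differs from $\mathcal{L}$ by $t^2$ times a fixed operator of order at most one. Thus Lemma \ref{lem:Cauchy} and \eqref{eq:Cauchy} give $\int|\mathcal{L}^*G|\leq(C+O(\sqrt t))\norm{H}_\beta^2$. Now multiply \eqref{eq:Lf} by $G$, integrate, and use $\int G\,\mathcal{L}f=\int f\,\mathcal{L}^*G$.
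\end{proof}

\begin{prop}
\label{prop:approximation}
Let $-1<\alpha<\beta\leq 1$, $\gamma>0$, and $\ell\geq 1$. There are absolute constants $\epsilon_0,C>0$ such that if $\epsilon\leq\epsilon_0$ and $t$ is small, then the following hold for every $H\in A^2(\Omega_{\beta t})$.
\begin{enumerate}
  \item There exists $h\in A^2(\Omega_t)$ with $\norm{H-h}_\alpha\leq\gamma\norm{H}_\beta$ and $\norm{h}_1\leq C\norm{H}_\beta$.
  \item There exists $h\in A^2(\Omega_{\alpha t})$ with $\norm{\D^\ell H-h}_\alpha\leq\gamma\norm{H}_\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
We first prove (1) and the case $\ell=1$ of (2). For these we may assume that $\psi=0$, since this changes the norms by a factor of at most $e^{A/2}$ and changes $\D$ by a multiplication operator of size $O(t)$.

Let $\alpha_j=\alpha+j(\beta-\alpha)/7$, and assume that $\epsilon\leq(\beta-\alpha)/7$. Extend $u$ smoothly to $\overline{U_t}$ in such a way that $u\leq\alpha_1$ on $\Omega_{-t}$. Then $u\leq\alpha_1$ on all of $\Omega_{\alpha t}$. Fix a smooth function $\chi$ on $\mathbb{R}$ with $\chi=0$ on $(-\infty,\alpha_1]$, $0<\chi''\leq 1$ on $(\alpha_1,\infty)$, and $\chi'\leq 1$. Let $K\geq 1$ be an absolute constant to be chosen, and assume that $K\epsilon\leq 1$. We will apply Proposition \ref{prop:distance} on $U_t$ with
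\[
  \varphi=K\chi(u),\qquad\kappa=K\chi''(u),\qquad\Xi=\Theta+K\chi'(u)\ddbar u.
\]
This is permitted because $\Xi-\T\geq(1-K\epsilon\chi'(u))\Psi\geq 0$. Observe that $\varphi\geq 0$, that $\varphi=0$ on $\Omega_{\alpha t}$, and that $\varphi\leq 2K$ on $\Omega_t$.

Fix a smooth function $0\leq\zeta\leq1$ with $\zeta=1$ on $(-\infty,\alpha_3]$ and $\zeta=0$ on $[\alpha_4,\infty)$. Both $\zeta(x)$ and $\zeta(u)$ vanish where $\alpha_5\leq x\leq 1$, and we extend all expressions containing them by zero outside $\Omega_t$. Set
\[
  R=\{\alpha\leq x\leq\alpha_5\},\qquad R'=R\cap\{u>\alpha_2\}.
\]
On $\{x\leq\alpha_5\}\setminus R'$ we have $\zeta(x)=\zeta(u)=1$ and $\zeta'(x)=\zeta'(u)=0$. On $R'$ we have $\alpha_2<u\leq\alpha_6$, so $\chi''(u)\geq c$ and $e^{-\varphi}\leq e^{-cK}$ there. Here and in the next two paragraphs, $c$ and $C$ are independent of $K$.

To prove (1), take $X=0$ and $F=\zeta(u)H$. Then \eqref{eq:data} holds with $E=\kappa^{-1/2}\zeta'(u)H$ on $R'$ and $E=0$ elsewhere. The projection $h$ of $F$ satisfies
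\[
  \norm{H-h}_\alpha^2\leq Ce^{-cK}\norm{H}_\beta^2,\qquad
  \norm{h}_1^2\leq e^{2K}\int_{U_t}|F|^2e^{-\varphi}\leq e^{2K}\norm{H}_\beta^2.
\]
It suffices to choose $K$ large.

To prove (2) for $\ell=1$, take
\[
  X=\zeta(x)\,t\xi\otimes H,\qquad F=K\chi'(u)\zeta(u)H.
\]
On $\Omega_{\alpha t}$ we have $\Div_\varphi X+F=\D H$. Equation \eqref{eq:data} holds with $E=0$ off $R$ and
\[
  E=\left(\sqrt\kappa\,\big(\zeta(u)-\zeta(x)\,t\xi u\big)+\kappa^{-1/2}K\chi'(u)\zeta'(u)\right)H\quad\text{on }R,
\]
where the last term is understood to be zero off $R'$. Since $H$ is holomorphic, $\dbar X=(\zeta'(x)\dbar\rho\otimes\xi+t\zeta(x)\dbar\xi)\otimes H$. Consequently,
\begin{align*}
  |\dbar X|^2&\leq\left(C\mathbf{1}_{R'}+O(t^2)\right)|H|^2,\\
  \Xi(X,\bar X)&\leq\left(Kq\mathbf{1}_R+O(t^2)\right)|H|^2,\\
  |E|^2&\leq CK\left(|t\xi u-1|^2\mathbf{1}_R+\mathbf{1}_{R'}\right)|H|^2.
\end{align*}
Proposition \ref{prop:distance} and Lemma \ref{lem:flat} now provide $h\in A^2(U_t)$ with
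\[
  \norm{\D H-h}_\alpha^2\leq\left(CKe^{-cK}+CK\epsilon+O(\sqrt t)\right)\norm{H}_\beta^2.
\]
Choose first $K$, then $\epsilon_0$, and then $t$.

Finally, let $\ell>1$ and argue by induction, with $\psi$ again arbitrary. Fix $\alpha<\alpha'<\beta'<\beta$ and $0<\gamma'\leq 1$. There is $h'\in A^2(\Omega_{\beta't})$ with $\norm{\D^{\ell-1}H-h'}_{\beta'}\leq\gamma'\norm{H}_\beta$. For small $t$, Lemma \ref{lem:Cauchy} gives
\[
  \norm{h'}_{\beta'}\leq C\norm{H}_\beta,\qquad\norm{\D^\ell H-\D h'}_\alpha\leq\left(C\gamma'+O(\sqrt t)\right)\norm{H}_\beta,
\]
with $C$ independent of $\gamma'$. The case $\ell=1$ provides $h$ with $\norm{\D h'-h}_\alpha\leq\gamma'\norm{h'}_{\beta'}$. Taking $\gamma'$ small completes the proof.
\end{proof}

\section{Estimates for the Bergman Projection}
\label{sec:Bergman}

We write $F\equiv F'$ when $F-F'$ is orthogonal to $A^2(\Omega)$ with respect to $(\cdot,\cdot)_0$, the inner product that defines $P_\psi$. Let $p$ be a Lipschitz function on $(-\infty,0]$ that is constant on $(-\infty,-1]$ and vanishes at $0$. If $F\in C^\infty(\overline\Omega,L)$, then $p(x)F\in W^1_0(\Omega,L)$, so $\D(p(x)F)\equiv 0$. In other words,
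\begin{equation}
\label{eq:parts}
  p'(x)F\equiv-p(x)\D F.
\end{equation}
For $g\in A^2(\Omega)$ and an integer $k\geq 1$, set
\[
  N_{t,k}(g)=\norm{\min\{1,|\rho|/t\}^kg}_0.
\]
The following is Bell's lemma \cite{Bel81} at scale $t$.

\begin{lem}
\label{lem:Bell}
If $\mu$ is a bounded measurable function on $(-\infty,0]$, $F\in C^\infty(\overline\Omega,L)$, and $g\in A^2(\Omega)$, then
\[
  \abs{(g,\mu(x)F)_0}\leq\sup|\mu|\;N_{t,k}(g)\sum_{j=0}^k\norm{\D^jF}_0.
\]
\end{lem}

\begin{proof}
Let $\mu_0=\mu$ and $\mu_{j+1}(x)=\int_{\max\{x,-1\}}^0\mu_j$. Then
\[
  |\mu_j(x)|\leq\sup|\mu|\min\{1,|x|\}^j.
\]
Applying \eqref{eq:parts} successively with $p=-\mu_1,\ldots,-\mu_k$, we obtain
\[
  \mu(x)F\equiv\sum_{j=0}^{k-1}\mathbf{1}_{\{x<-1\}}\mu_j(x)\D^jF+\mu_k(x)\D^kF.
\]
Each coefficient on the right is bounded by $\sup|\mu|\min\{1,|x|\}^k$.
\end{proof}

From now on $\sigma=\frac1{10}$. The next proposition converts an inner product over $\Omega_{-\sigma t}$ into an inner product over $\Omega$, up to a small multiple of a very weak norm of $g$.

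\begin{prop}
\label{prop:transfer}
Let $k\geq 1$ and $\gamma>0$. There are absolute constants $\epsilon_0,C>0$ such that if $\epsilon\leq\epsilon_0$ and $t$ is small, then for every $h\in A^2(\Omega_t)$ there exists $f\in A^2(\Omega_{t/2})$ with $\norm{f}_{1/2}\leq C\norm{h}_1$ and
\[
  \abs{(g,h)_{-\sigma}-(g,f)_0}\leq\gamma N_{t,k}(g)\norm{h}_1\quad\text{for all }g\in A^2(\Omega).
\]
\end{prop}

\begin{proof}
Let $p_j(x)=(x+\sigma)^j/j!$ for $x\geq-\sigma$, and $p_j(x)=0$ for $x<-\sigma$. With $p=p_{j+1}-p_{j+1}(0)$, \eqref{eq:parts} reads
\[
  p_j(x)F\equiv\frac{\sigma^{j+1}}{(j+1)!}\D F-p_{j+1}(x)\D F.
\]
By induction on $m$,
\[
  \mathbf{1}_{\{x<-\sigma\}}h\equiv S_m-(-1)^mp_m(x)\D^mh,\qquad\text{where }S_m=\sum_{j=0}^m\frac{(-\sigma)^j}{j!}\D^jh.
\]
Lemma \ref{lem:Cauchy} with $(\alpha,\alpha',\beta)=(0,\frac34,1)$ shows that $\norm{\D^\ell h}_0\leq(3\ell)^\ell\norm{h}_1$ for each fixed $\ell\geq 1$ and small $t$. Hence Lemma \ref{lem:Bell} gives
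\[
  \abs{(g,p_m(x)\D^mh)_0}\leq(k+1)\frac{\sigma^m\,(3(m+k))^{m+k}}{m!}N_{t,k}(g)\norm{h}_1.
\]
Since $3e\sigma<1$, we may fix an absolute $m$ for which the coefficient on the right is at most $\gamma/2$.

Let $0<\gamma'\leq 1$. Applying Proposition \ref{prop:approximation}(2) to each term of $S_m$, we find $f\in A^2(\Omega_{t/2})$ with $\norm{S_m-f}_{1/2}\leq\gamma'\norm{h}_1$. Lemma \ref{lem:Cauchy} gives $\norm{f}_{1/2}\leq C\norm{h}_1$. It also applies to $F=S_m-f$ with $(\alpha,\alpha',\beta)=(0,\frac14,\frac12)$, and yields
\[
  \sum_{j=0}^k\norm{\D^j(S_m-f)}_0\leq\left(C\gamma'+O(\sqrt t)\right)\norm{h}_1
\]
with $C$ independent of $\gamma'$. If $\gamma'$ and $t$ are small, then Lemma \ref{lem:Bell} bounds $|(g,S_m-f)_0|$ by $\frac\gamma2N_{t,k}(g)\norm{h}_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By interpolation with $L^2$, it suffices to treat an integer $s=k\geq 1$. Fix $g\in A^2(\Omega)$, and abbreviate $N_t=N_{t,k+1}(g)$. With $B=20^{k+1}$ we have
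\[
  \norm{g}_{-\sigma}\leq\norm{g}_{-\sigma/2}\leq BN_t.
\]

We begin with an estimate at a single scale. Given $\gamma_1>0$, Proposition \ref{prop:approximation}(1) with $(\alpha,\beta)=(-\sigma,-\sigma/2)$ provides $h\in A^2(\Omega_t)$ with $\norm{g-h}_{-\sigma}\leq\gamma_1BN_t$ and $\norm{h}_1\leq C_1BN_t$, where $C_1$ depends only on $\gamma_1$ and $A$. Apply Proposition \ref{prop:transfer} to $h$, with $k+1$ in place of $k$ and with $\gamma=\gamma_2$. We obtain $f_t\in A^2(\Omega_{t/2})$ such that
\[
  \norm{g}_{-\sigma}^2\leq\re(g,f_t)_0+\left(\gamma_1B^2+\gamma_2C_1B\right)N_t^2.
\]
Choose $\gamma_1$, and then $\gamma_2$, so that $\gamma_1B^2+\gamma_2C_1B\leq 4^{-k}/6$. These choices determine $\epsilon(k,A)$. If $\epsilon\leq\epsilon(k,A)$, there is $t_0>0$, independent of $g$, such that for $0<t\leq t_0$
\begin{equation}
\label{eq:one_scale}
  \int_{\Omega_{-\sigma t}}|g|^2e^{-\psi}\leq\re(g,f_t)_0+\frac{4^{-k}}6N_t^2
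\end{equation}
and, by \eqref{eq:Cauchy},
\begin{equation}
\label{eq:f_t}
  \norm{f_t}_0+t^{2k}\norm{f_t}_{W^{2k}(\Omega,L)}\lesssim N_t.
\end{equation}

Next we sum over the scales $t_j=2^{-j}t_0$, $j\geq 0$. Let $d=\min\{|\rho|,t_0\}$. At each point of $\Omega$ there is a $j$ with $d/2<t_j\leq d$, and so
\[
  \sum_jt_j^{2k}\mathbf{1}_{\Omega_{-\sigma t_j}}\geq 4^{-k}d^{2k}.
\]
Summing separately over $t_j\leq d$ and $t_j>d$, we also find that
\[
  \sum_jt_j^{2k}\min\{1,|\rho|/t_j\}^{2k+2}\leq 3d^{2k},\quad\text{and hence}\quad\sum_jt_j^{2k}N_{t_j}^2\leq 3\norm{d^kg}_0^2.
\]
The series $f=\sum_jt_j^{2k}f_{t_j}$ converges in $W^k(\Omega,L)$, and
\begin{equation}
\label{eq:synthesis}
  \norm{f}_{W^k(\Omega,L)}^2\lesssim\sum_jt_j^{2k}\left(\norm{f_{t_j}}_0^2+t_j^{4k}\norm{f_{t_j}}_{W^{2k}(\Omega,L)}^2\right)\lesssim\norm{d^kg}_0^2.
\end{equation}
Indeed, an extension operator and a partition of unity reduce the first inequality to Euclidean space. There it follows from Plancherel's theorem and the Cauchy-Schwarz inequality, because $\sum_j(t_j\lambda)^{2k}/(1+(t_j\lambda)^{4k})$ is bounded for $\lambda>0$. The second inequality follows from \eqref{eq:f_t}. Multiplying \eqref{eq:one_scale} by $t_j^{2k}$ and summing, we get
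\[
  4^{-k}\norm{d^kg}_0^2\leq\re(g,f)_0+\frac{4^{-k}}2\norm{d^kg}_0^2.
\]
Let $\mathcal{H}$ be the Hilbert space of holomorphic sections in $W^k(\Omega,L)$, and let $J:A^2(\Omega)\rightarrow\mathcal{H}$ be the adjoint of the inclusion. Since $f\in\mathcal{H}$ and $(g,f)_0=(Jg,f)_{\mathcal{H}}$, the last inequality and \eqref{eq:synthesis} show that
\begin{equation}
\label{eq:duality}
  \norm{d^kg}_0\lesssim\norm{Jg}_{\mathcal{H}}\quad\text{for all }g\in A^2(\Omega).
\end{equation}

Finally, let $F\in C^\infty(\overline\Omega,L)$. Lemma \ref{lem:Bell} with $t=t_0$ and \eqref{eq:duality} give
\[
  \abs{(g,F)_0}\lesssim\norm{Jg}_{\mathcal{H}}\norm{F}_{W^k(\Omega,L)}.
\]
Thus $Jg\mapsto(g,F)_0$ is a well-defined bounded functional on the range of $J$. It is represented by some $F'\in\mathcal{H}$ with $\norm{F'}_{\mathcal{H}}\lesssim\norm{F}_{W^k(\Omega,L)}$. Then $(g,F)_0=(g,F')_0$ for all $g\in A^2(\Omega)$, so $F'=P_\psi F$. Since $C^\infty(\overline\Omega,L)$ is dense in $W^k(\Omega,L)$, the theorem follows.
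\end{proof}

\section{Proofs of Theorems \ref{thm:psh} and \ref{thm:DF}}
\label{sec:proofs}

After shrinking $M$, we may assume in both theorems that $\Psi\geq 0$ on $M$ and that $\psi$ is bounded. We continue to write $x=\rho/t$.

\begin{proof}[Proof of Theorem \ref{thm:psh}]
By Theorem \ref{thm:general}, it suffices to show that $\rho$ is $\epsilon$-admissible for every $0<\epsilon<\frac14$. In case (1), take $U_t=\Omega_t$ and $u_t=x$.

In case (2), pseudoconvexity gives a constant $C_0$ such that
\[
  \ddbar r(Z,\bar Z)\geq-C_0|r||Z|^2-C_0|Z||Zr|
\]
near $\{r=0\}$. Property (P) means that for each $N>0$ there is a smooth function $0\leq\lambda\leq 1$ with $\ddbar\lambda(Z,\bar Z)\geq N|Z|^2$ near $\{r=0\}$. For small $t$, let $y=r/t$ and $v=y+\frac\epsilon{10}(y^2+\lambda)$. On $\{|y|\leq 3\}$ we have $|v-y|\leq\epsilon$ and
\[
  \ddbar v(Z,\bar Z)\geq\left(\frac{\epsilon N}{10}-6C_0\right)|Z|^2-2C_0|Z||Zy|+\frac\epsilon5|Zy|^2.
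\]
This is nonnegative if $N$ is large, independently of $t$. Hence $u_t=v\circ\pi$ is plurisubharmonic on $\{|x|\leq3\}$, and $|u_t-x|\leq\epsilon$ there. Take $U_t=\Omega\cup\{|x|<3,\ u_t<c\}$, where $c\in(\frac32,\frac52)$ is a regular value of $u_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DF}]
Write $\delta=c-\rho$. Expanding \eqref{eq:DF} for $\rho-c$ and $\eta=b$, and dividing by $b\delta^{b-1}$, we obtain
\begin{equation}
\label{eq:two_sided}
  \frac\delta b\Psi+\ddbar\rho+\frac{1-b}\delta\,\partial\rho\wedge\dbar\rho\geq 0.
\end{equation}
Since $c$ is free to vary, there is $c_0>0$ such that \eqref{eq:two_sided} holds on $\{|\rho|<c_0\}$ for every constant $0<\delta<c_0$. Restricting to $\ker\partial\rho$ and letting $\delta\rightarrow 0$, we see that $U_t=\Omega_t$ is pseudoconvex for small $t$.

Let $\lambda=\frac13\min\{1,\epsilon(s,0)\}$ and $b(s)=1-\lambda^2$. Taking $\delta=\lambda t$ in \eqref{eq:two_sided} and dividing by $t$ gives
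\[
  \ddbar x\geq-\tfrac32\lambda\Psi-\lambda\,\partial x\wedge\dbar x.
\]
Set $u_t=x+\lambda x^2$. On $\{|x|\leq 1\}$ we have $|u_t-x|\leq\lambda$ and $0\leq 1+2\lambda x\leq 2$, so
\[
  \ddbar u_t=(1+2\lambda x)\ddbar x+2\lambda\,\partial x\wedge\dbar x\geq-3\lambda\Psi.
\]
Thus $\rho$ is $3\lambda$-admissible, and Theorem \ref{thm:general} applies.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Domains without Closed Range}
\label{sec:flat}

Fix an irrational number $\theta$. Let $Y$ be the quotient of $\mathbb{C}^2$ by the group generated by
\[
  (z_1,z_2)\mapsto(z_1+1,z_2),\qquad(z_1,z_2)\mapsto(z_1+i,e^{2\pi i\theta}z_2).
\]
For $m\geq 0$, let $M=Y\times\mathbb{C}^m$, with coordinates $(z_1,z_2,z')$ and the flat metric, and let $L$ be trivial. Let $\Omega'\subset\mathbb{C}^{1+m}$ be a smoothly bounded convex domain that is invariant under rotations of its first coordinate, and set $\Omega=\{(z_2,z')\in\Omega'\}\subset M$. The Minkowski functional of $\Omega'$ about a point with $z_2=0$ gives a defining function that is plurisubharmonic near $\partial\Omega$. By Theorem \ref{thm:psh}, every $P_\psi$ is continuous in every $W^s(\Omega)$ with $s\geq 0$.

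Expand a holomorphic function on $\Omega$ in powers of $z_2$. Each coefficient is entire in $z_1$ with doubly periodic modulus, and so is independent of $z_1$. Since $\theta$ is irrational, only the constant term survives. Thus holomorphic functions depend on $z'$ alone. Now let $\theta_j$ be the difference between $j\theta$ and the nearest integer. For $j\geq 1$, the function $F_j=z_2^je^{-2\pi i\theta_j\im z_1}$ is well defined on $M$ and orthogonal to $A^2(\Omega)$, and $|\dbar F_j|\lesssim|\theta_j||F_j|$. Since $\inf|\theta_j|=0$, the range of $\dbar$ on $L^2(\Omega)$ is not closed.

When $m=0$, $\Omega=\{|z_2|<1\}\subset Y$ has Levi-flat boundary. We use it to show that a plurisubharmonic defining function is not enough by itself.

\begin{prop}
\label{prop:curvature}
For suitable $\theta$, there is a holomorphic line bundle $L\rightarrow Y$ such that, for every choice of metrics, the Bergman projection of $\Omega=\{|z_2|<1\}$ fails to map $C^\infty(\overline\Omega,L)$ into $W^1(\Omega,L)$.
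\end{prop}

\begin{proof}
Choose an irrational $\theta$ and increasing integers $n_j\geq 2^j$ with $|e^{2\pi in_j\theta}-1|\leq e^{-n_j^2}$. The function $g(z_2)=\sum j^{-2}z_2^{n_j}$ is bounded on the unit disc, but $g'$ is not square-integrable there. On the other hand, $a(z_2)=g(e^{2\pi i\theta}z_2)-g(z_2)$ extends to an entire function. Let $L$ be the bundle whose sections are the functions satisfying
\[
  F(z_1+1,z_2)=F(z_1,z_2),\qquad F(z_1+i,e^{2\pi i\theta}z_2)=e^{a(z_2)}F(z_1,z_2).
\]
Then $e^g$ is a bounded nonvanishing holomorphic section over $\Omega$. Holomorphic functions on $\Omega$ are constant, so $e^g$ spans $A^2(\Omega)$. It is therefore the projection of a smooth section, and it does not belong to $W^1(\Omega,L)$.
\end{proof}

\subsection{The One-Sided Inequality}

\begin{prop}
\label{prop:one_sided}
There exist a smooth manifold $M$, a smoothly bounded domain $\Omega=\{\rho<0\}$ relatively compact in $M$, and for each $m\geq 3$ a complex structure on $M$, a flat K\"ahler metric, and a holomorphic structure on a fixed trivial Hermitian line bundle, with the following properties.
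\begin{enumerate}
  \item These structures converge in $C^\infty$ on compact sets as $m\rightarrow\infty$.
  \item For each $m$, $\rho$ satisfies \eqref{eq:DF} for all $0\leq\eta\leq 1$.
  \item The Bergman projections $P_m$ satisfy $\norm{P_m1}_{W^3(\Omega)}\rightarrow\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M=(\mathbb{C}/\mathbb{Z}[i])\times\mathbb{C}^2$, with smooth coordinates $(z_1,w,z_3)$, and let $\rho=|w|^2+|z_3|^2-1$. Put $\nu=e^{-m^2}$ and $f=z_3^m/m$. We declare $z_1$, $z_2=w+\nu\bar z_1$, and $z_3$ to be local holomorphic coordinates, and we use the metric $\sum|dz_j|^2$. We give the trivial line bundle the metric $|F|^2e^{-\rho}$ and the holomorphic structure $\dbar+\nu f\,d\bar z_1$. Statement (1) is then clear.

The section $e^{fw}$ is a holomorphic frame, so $\Psi=\ddbar(\rho-2\re(fw))$. As Hermitian forms,
\begin{align*}
  \ddbar\rho&=\nu^2|dz_1|^2+|dz_2|^2+|dz_3|^2,\\
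  \Psi&=|\nu\,dz_1+f'dz_3|^2+|dz_2|^2+(1-|f'|^2)|dz_3|^2.
\end{align*}
Since $|f'|<1$ on $\Omega$, both are positive there, and (2) follows.

Let $G=P_m1$. Translations of $z_1$ with $(w,z_3)$ fixed preserve all of the structures, so $G$ is a function of $(w,z_3)$ on the unit ball $\mathbb{B}\subset\mathbb{C}^2$. The Cauchy-Riemann equations say that $G$ is holomorphic in $(w,z_3)$ and that $\nu(fG-\partial_wG)=0$. Hence $G=e^{fw}g(z_3)$ for some holomorphic function $g$. Moreover, $G$ is at least as close to $1$ in $L^2$ as $e^{fw}$ is, and $e^{fw}\rightarrow 1$ uniformly on $\Omega$. By the mean value property, $g(0)\rightarrow 1$.

The coefficient of $wz_3^m$ in the power series of $G$ is $g(0)/m$. Monomials are orthogonal on $\mathbb{B}$, and $\int_{\mathbb{B}}|wz_3^j|^2=\pi^2j!/(j+3)!$. Therefore
\[
  \int_{\mathbb{B}}\abs{\frac{\partial^3G}{\partial z_3^3}}^2\geq\pi^2|g(0)|^2\,\frac{(m-1)(m-2)}{m}\rightarrow\infty,
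\]
which proves (3).
\end{proof}

In this example $\Psi$ has a negative eigenvalue as soon as $|z_3|>1$, so the hypotheses of Theorems \ref{thm:psh} and \ref{thm:DF} fail only outside $\overline\Omega$.

\end{document}
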